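\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,yhmath,sectsty,hyperref}
\sectionfont{\centering}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\pr}{pr}
\def\X{\mathfrak X}\def\V{\mathcal V}\def\M{\mathcal M}\def\O{\mathcal O}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\m{\mathfrak m}\def\Lc{\mathcal L}
\def\Rr{\mathcal R}\def\Kk{\mathcal K}
\def\Di{\mathcal D_{\X,\infty}}
\def\Dkq{\widehat{\mathcal D}^{(0)}_{\X,k,\Q}}

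\title{Bounded multiplicities and algebraicity for coadmissible $\mathcal D$-modules on a smooth formal scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a smooth quasi-compact formal scheme, of any dimension, over a complete discrete valuation ring of mixed characteristic. We attach to every coadmissible $\Di$-module a characteristic variety which satisfies Bernstein's inequality and is Hallopeau's variety when $\X$ is a curve. We show that the multiplicities of a weakly holonomic module increase lexicographically with the congruence level, and that they are bounded exactly when the module is sub-holonomic. Such modules have a characteristic cycle and finite length. We then settle Hallopeau's conjecture that sub-holonomic modules on a curve are locally algebraic. It holds under a sharp Diophantine condition on the microlocal exponents, and it is false in general, even for simple modules.
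\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\V$ of mixed characteristic and a smooth quasi-compact formal $\V$-scheme $\X$ of relative dimension $d\ge1$, with special fibre $X$. For each congruence level $k$, Huyghe, Schmidt and Strauch \cite{HSS} construct a sheaf $\Dkq$ whose sections are locally the convergent series in $\varpi^k\partial_1,\dots,\varpi^k\partial_d$. The limit $\Di=\varprojlim_k\Dkq$ is the counterpart on $\X$ of the sheaf $\wideparen{\mathcal D}$ of Ardakov and Wadsley \cite{AW}. Its natural modules are the coadmissible ones, $\M=\varprojlim_k\M_k$. Since the operators have infinite order, the usual construction of the characteristic variety is not available.

Ardakov, Bode and Wadsley \cite{ABW} define weakly holonomic modules by the vanishing of Ext groups. These may have infinite length. Bode \cite{Bo} defines holonomic complexes by stability under operations. For $d=1$, Hallopeau \cite{H2} obtains a characteristic variety by microlocalization and calls a module sub-holonomic when this variety has dimension at most one. He proves that these modules are the generic connections, that they have a characteristic cycle, and that they have finite length. In \cite{H3} he carries this over to the generic fibre of a smooth formal curve. He also conjectures \cite[\S2.2]{H3} that the sub-holonomic modules are exactly the weakly holonomic modules which are locally \emph{algebraic}, that is, obtained by extension of scalars from a coherent module over the operators of finite order. In any dimension, Reichardt \cite{Re} proves that the extension of a holonomic module has finite length, by bounding multiplicities uniformly in $k$.

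\medskip

We now describe our results. After some preliminaries in Section \ref{s2}, we remove the restriction $d=1$ in Section \ref{s3}. In place of microlocalization we use a filtration of the operators of level $k+1$ whose graded ring also sees the level $k$.

\begin{theorem}\label{A}
Every coadmissible $\Di$-module $\M$ has a characteristic variety $\Car(\M)$, a closed conic subset of $T^*X$ which is additive in short exact sequences. If $\M\ne0$, it is non-empty and all its irreducible components have dimension at least $d$. For $d=1$ it is the variety of \cite{H2}.
\end{theorem}

We call $\M$ \emph{sub-holonomic} if $\dim\Car(\M)\le d$. For $d\ge2$ the generic behaviour of $\M$ cannot detect this property, since a module may be supported on a divisor. Section \ref{s4} gives a numerical criterion instead. If $\M$ is weakly holonomic, each $\M_k$ has a characteristic cycle $\CC(\M_k)=\sum m_C\,C$. Let $e_j(\M_k)$ be the sum of the numbers $m_C\deg C$ over the components whose image in $X$ has dimension $j$, where $\deg C$ is the degree of the generic fibre of $C$ over its image.

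\begin{theorem}\label{B}
For a weakly holonomic module $\M$, the vector $(e_d(\M_k),\dots,e_0(\M_k))$ is a non-decreasing function of $k\geq1$ for the lexicographic order. For a coadmissible module $\M$, the following are equivalent:
\begin{enumerate}
\item $\M$ is sub-holonomic;
\item $\M$ is weakly holonomic and $\CC(\M_k)$ is independent of $k$ for large $k$;
\item $\M$ is weakly holonomic and $\liminf_k\big(e_1(\M_k)+\dots+e_d(\M_k)\big)<\infty$.
\end{enumerate}
The limit cycle $\CC(\M)$ then has support $\Car(\M)$, is additive, and is invariant under duality. Sub-holonomic modules are generically integrable connections and have finite length.
\end{theorem}

This resembles Stoll's theorem \cite{St} that a complex analytic set with minimal growth of volume is algebraic, and so leads to Hallopeau's conjecture, the subject of Sections \ref{s5} and \ref{s6}. At each singular point, a sub-holonomic module on a curve has \emph{microlocal exponents}, which are finitely many tuples of $p$-adic integers. As in \cite{BB}, a number $\lambda\in\Z_p$ has \emph{positive type} if there is $\gamma>0$ with $|\lambda-n|\ge\gamma^n$ for all positive integers $n\neq\lambda$. Otherwise it has \emph{type zero}.

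\begin{theorem}\label{C}
Assume that $d=1$.
\begin{enumerate}
\item Let $\M$ be sub-holonomic. Suppose that at each singular point it has a system of microlocal exponents in which all differences within each tuple have positive type. Then $\M$ is algebraic on the whole of $\X$. The same holds if all vertical multiplicities of $\M$ are at most one.
\item Let $\alpha,\beta\in\Z_p$ with $\beta-\alpha$ of type zero. On $\Spf\V\langle t\rangle$ there is a sub-holonomic module with cycle $2[X]+2[T_0^*X]$ and exponents $(\alpha,\beta)$ which is not locally algebraic.
\item On $\Spf\V\langle t\rangle$ there are simple sub-holonomic modules which are not locally algebraic.
\end{enumerate}
\end{theorem}

The conjecture is therefore false, and by (2) neither hypothesis in (1) can be relaxed. By (3), the finite length of sub-holonomic modules does not reduce to the algebraic case of \cite{Re} by passing to composition factors. We do not prove an algebraicity criterion for $d\ge2$.

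\section*{Notations}
\begin{itemize}
\item $\V$ has uniformizer $\varpi$, perfect residue field $\kappa$ of characteristic $p$, and fraction field $K$. We normalize $|p|=p^{-1}$ and put $\omega=p^{-1/(p-1)}$.
\item A \emph{chart} is a connected affine open $U=\Spf A$ of $\X$ with \'etale coordinates. We put $\bar A=A/\varpi$, $A_K=A[1/\varpi]$ and $S=\bar A[\xi_1,\dots,\xi_d]=\O(T^*U)$.
\item On a chart, $R_k=\{\sum a_\alpha(\varpi^k\partial)^\alpha: a_\alpha\in A,\ a_\alpha\to0\}$, $D_k=R_k[1/\varpi]$ and $D_\infty=\bigcap_kD_k$. The ring of operators of finite order is $D=A_K[\partial]$. We write $M_k=\M_k(U)$, always with $k\ge1$.
\item $\pi:T^*X\to X$ is the projection. The dimension of a point is that of its closure. The kernel of $y$ on a module $F$ is $F[y]$.
\end{itemize}

\section{Weakly holonomic $\Di$-modules}\label{s2}

We collect here the dimension theory that we need. The rings $R_k$ are noetherian, and the maps $D_{k+1}\to D_k$ and the restriction maps between charts are flat \cite[\S2.2]{HSS}.

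\subsection{A fixed congruence level}

We have $R_k/\varpi=S$, where $\xi_i$ is the class of $\varpi^k\partial_i$. A \emph{lattice} of a finitely generated $D_k$-module $E$ is a finitely generated $R_k$-submodule $L$ with $L[1/\varpi]=E$. Put $Z(E)=\Supp L/\varpi L\subset T^*U$. This set need not be conic. By the usual comparison of lattices (see \cite[\S3]{AW13}), it is independent of $L$ and additive in exact sequences. When $\dim Z(E)\le d$, the same holds for the $d$-dimensional cycle $\sum m_Z Z$ of $L/\varpi L$.

For an integral closed subscheme $Z\subset T^*U$, let $Z^\infty$ be the spectrum of the graded ring of $\O(Z)$ for the degree in $\xi$. Let $Z^0$ be the analogous scheme for the $(\xi)$-adic filtration. Both are conic and lie over the closure of $\pi(Z)$. Both equal $Z$ if $Z$ is conic. When $\dim Z(E)\le d$, put
\[ \CC(E)=\sum m_Z[Z^\infty],\qquad \CC^0(E)=\sum m_Z[Z^0]. \]
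By d\'evissage, these are the $d$-cycles of $\gr(L/\varpi L)$ for a good filtration by degree and for the $(\xi)$-adic filtration respectively. For $d=1$, the support of $\CC(E)$ is the characteristic variety of \cite{H1}. These constructions glue over $X$.

We shall use the following remark. Let $y$ be a central element of a noetherian ring, and $F$ a finitely generated module with $y$-power torsion submodule $F_t$. Then $F_t/y\subset F/y$, and $F_t$ has finite filtrations both by quotients of $F_t/y$ and by submodules of $F[y]$. When the ring is commutative modulo $y$, this gives
\begin{equation}\label{tors}
\Supp F_t/y=\Supp F[y]\subset\Supp F/y .
\end{equation}

\begin{lemma}\label{ext}
Let $L$ be a lattice of $E\ne0$. Put $n=\dim Z(E)$, $j=2d-n$ and $E^c=\Ext^c_{R_k}(L,R_k)$. Then $\dim E^c/\varpi\le2d-c$ for all $c$, and $E^c=0$ for $c<j$. The module $E^j$ is $\varpi$-torsion free, and $E^j/\varpi$ has the same $n$-cycle as $L/\varpi L$.
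\end{lemma}
\begin{proof}
There are exact sequences $0\to E^c/\varpi\to\Ext^c_S(L/\varpi L,S)\to E^{c+1}[\varpi]\to0$. Since $S$ is regular, the middle term has dimension at most $2d-c$, vanishes for $c<j$, and has the $n$-cycle of $L/\varpi L$ for $c=j$. The lemma follows from Nakayama's lemma and \eqref{tors}, which gives $\dim E^{j+1}[\varpi]<n$.
\end{proof}

\subsection{Coadmissible modules}

If $M$ is a coadmissible $D_\infty$-module, then $\Ext^c_{D_\infty}(M,D_\infty)$ is coadmissible, with $k$-th level $\Ext^c_{D_k}(M_k,D_k)$ \cite[Lemma 8.4]{ST}. The module is \emph{weakly holonomic} if these groups vanish for $c<d$. By Lemma \ref{ext} this means that $\dim Z(M_k)\le d$ for all $k$, or equivalently for all large $k$.

\begin{prop}\label{van}
For every coadmissible $M$, we have $\Ext^c_{D_k}(M_k,D_k)=0$ for $c>d$.
\end{prop}
\begin{proof}
By \cite[Theorem A]{ABW}, a non-zero coadmissible module $N$ has $\Ext^i(N,D_\infty)\ne0$ for some $i\le d$. Take $N=\Ext^c(M,D_\infty)$, made into a left module by transposition. By Lemma \ref{ext}, $\dim Z(N_k)\le2d-c$, so $\Ext^i(N_k,D_k)=0$ for $i<c$ and all $k$. Thus $N=0$ if $c>d$.
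\end{proof}

\section{Characteristic variety of coadmissible $\Di$-modules}\label{s3}

The transition maps of $\M$ lose most of their information modulo $\varpi$. We first construct a subset of $T^*X\times\mathbb A^1$ which retains it, and then define $\Car(\M)$.

\subsection{From level $k+1$ to level $k$}

On a chart, put $R=R_{k+1}$ and $\eta_i=\varpi^{k+1}\partial_i$. Let $J=(\varpi,\eta_1,\dots,\eta_d)$ be the kernel of $R\to\bar A$. Expanding in the monomials $\eta^\alpha$ gives $J^n=R\cap\varpi^nR_k$. Since $[\eta_i,A]\subset J^2$, we have
\[ \gr_JR=S[h], \]
where $\xi_i$ and $h$ are the classes of $\eta_i$ and $\varpi$. The Rees ring $\bigoplus J^nT^n$ is generated over the polynomial ring $R[\varpi T]$ by the commuting elements $\eta_iT$, and $[\eta_iT,R]\subset\varpi TR$. It is a quotient of an iterated Ore extension, hence noetherian. So $J$ has the Artin--Rees property. Consequently the set $T(F)=\Supp\gr_JF$ attached to a finitely generated $R$-module can be computed from any good filtration, and is additive in exact sequences.

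For a lattice $L$ of $M_{k+1}$, put $G=\gr_JL$ and $T_k=T(L)$. Any lattice embeds in any other, so $T_k$ is independent of $L$. By flatness, $G$ commutes with restriction to a smaller chart. We obtain a closed subset $T_k=T_k(\M)$ of $T^*X\times\mathbb A^1$. It is stable under scaling of $(\xi,h)$ and additive in $\M$.

\begin{lemma}\label{slice}
The module $M_k$ has a lattice with reduction $G/(h-1)G$. In particular $Z(M_k)=T_k\cap\{h=1\}$.
\end{lemma}
\begin{proof}
The ring $H=\bigcup_n\varpi^{-n}J^n=D_{k+1}\cap R_k$ is a quotient of the Rees ring, so it is noetherian. It satisfies $H[1/\varpi]=D_{k+1}$, and its $\varpi$-adic completion is $R_k$. Thus $R_k\otimes_HHL$ is a lattice of $M_k$. Its reduction is
$HL/\varpi HL=\varinjlim_n\varpi^{-n}J^nL/\varpi^{-n}J^{n+1}L=G/(h-1)G$.
\end{proof}

\begin{prop}\label{pure}
Every irreducible component of $T_k$ has dimension at least $d+1$. If $\M$ is weakly holonomic, every component has dimension $d+1$.
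\end{prop}
\begin{proof}
Let $C$ be a component of codimension $c$. By Proposition \ref{van}, it suffices to show that $\Ext^c_{D_{k+1}}(M_{k+1},D_{k+1})\ne0$.

Let $\tilde R$ and $\tilde L$ be the extended Rees ring and module, with central parameter $y$, so that $\tilde R/y=S[h]$ and $\tilde R/(y-1)=R$. For $F^i=\Ext^i_{\tilde R}(\tilde L,\tilde R)$ we have exact sequences
\[ 0\to F^i/y\to\Ext^i_{S[h]}(G,S[h])\to F^{i+1}[y]\to0 . \]
At the generic point of $C$, the middle term is non-zero exactly for $i=c$. There $F^c[y]$ and $F^{c+1}/y$ vanish. By \eqref{tors}, so does $F^{c+1}[y]$. Hence $F^c/y$ does not vanish at that point, and by \eqref{tors} neither does $(F^c/F^c_t)/y$. Now $F^c/F^c_t$ is the Rees module of a good filtration of $E^c=\Ext^c_R(L,R)$. Therefore $C\subset T(E^c)$.

If $E^c$ were $\varpi$-torsion, it would be filtered by quotients of $E^c/\varpi$. Lemma \ref{ext} would give $\dim T(E^c)\le2d-c$, whereas $\dim C=2d+1-c$.
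\end{proof}

\subsection{Definition and Bernstein's inequality}

\begin{definition}
Let $\pr:T^*X\times\mathbb A^1\to T^*X$ be the projection. The characteristic variety of $\M$ is
\[ \Car(\M)=\bigcap_{r\ge1}\ \overline{\bigcup_{k\ge r}\pr(T_k)} . \]
\end{definition}

\begin{proof}[Proof of Theorem \ref{A}]
The intersection is stationary because $T^*X$ is noetherian. So $\Car(\M)$ is closed, conic and additive, and it contains $Z(\M_k)$ for large $k$. In particular it is non-empty if $\M\ne0$. By Proposition \ref{pure}, it is the closure of a union of irreducible sets of dimension at least $d$. Each of its components contains one of these sets. The comparison with \cite{H2} is made in Corollary \ref{conn}.
\end{proof}

\begin{example}\label{exP}
Let $P\in D_\infty$ be non-zero and $M=D_\infty/D_\infty P$. Scale $P$ into $R\smallsetminus\varpi R$. Then $T_k$ is the zero set of the initial form of $P$ in $S[h]$. If $P$ has finite order, this form is the reduction of the normalized principal symbol for large $k$, and $\Car(M)$ is its zero set.

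Conversely, suppose that the form does not involve $h$ for any large $k$. It is then the reduction of $P$ at level $k$, and also the lowest degree part of its reduction at level $k+1$. Its degree $n$ is thus constant, and the norm of $P$ in $D_k$ is $O(|\varpi|^{-kn})$. So $P$ has finite order. Hence $\Car(M)=T^*U$ whenever $P$ has infinite order.
\end{example}

\section{Sub-holonomic $\Di$-modules}\label{s4}

We compare $\CC(\M_k)$ with $\CC(\M_{k+1})$ by way of $\CC^0(\M_{k+1})$, and deduce Theorem \ref{B}.

\subsection{Monotonicity of the multiplicities}

Let $\Gamma=\sum m_CC$ be a conic $d$-cycle and $x\in X$ any point. Put $e_x(\Gamma)=\sum m_C\deg C_x$. The sum runs over the components whose generic point lies over $x$, and $\deg C_x$ is the degree of the cone $C_x\subset\mathbb A^d_{\kappa(x)}$, with $\deg\{0\}=1$. Then $e_j=\sum_{\dim x=j}e_x$.

In this subsection $\M$ is weakly holonomic. Let $Y_k\subset T^*X$ be the union of the components of $T_k$ contained in $\{h=0\}$. It is conic of pure dimension $d+1$, so $\pi(Y_k)$ is closed and its components have positive dimension.

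\begin{prop}\label{stepA}
The cycles $\CC(\M_k)$ and $\CC^0(\M_{k+1})$ have the same multiplicity along every component not contained in $Y_k$. At each generic point $x$ of $\pi(Y_k)$,
\[ e_x(\CC^0(\M_{k+1}))>e_x(\CC(\M_k)). \]
\end{prop}
\begin{proof}
Work on a chart. Let $G''\subset G$ be the $h$-power torsion and $G'=G/G''$. By Lemma \ref{slice}, $G'$ is the Rees module of a good filtration on the reduction of a lattice of $M_k$. So $N_1=G'/hG'$ has cycle $\CC(M_k)$, while $N_2=\gr_J(L/\varpi L)$ has cycle $\CC^0(M_{k+1})$. We compute in the Grothendieck group of finitely generated graded modules supported on $W=T_k\cap\{h=0\}$. Write $q$ for the shift which raises degrees by one.

Define graded submodules $V_j$ and $I_j$ of $G$ as follows. In degree $n$, $V_j$ consists of the classes of the $m\in J^nL$ with $\varpi m\in J^{n+j+1}L$. In degree $n$, $I_j$ consists of the classes of the elements of $J^nL\cap\varpi J^{n-j}L$. Then $V_1=G[h]$ and $I_1=hG$. By Artin--Rees, $V_j=0$ and $G/I_j=N_2$ for large $j$. Multiplication by $\varpi$ identifies $E_j=V_j/V_{j+1}$ with $I_{j+1}/I_j$, raising degrees by $j+1$. Hence
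\[ [N_2]=[G/hG]-\sum_{j\ge1}q^{j+1}[E_j],\qquad [G/hG]=[N_1]+(1-q)[G'']+q\sum_{j\ge1}[E_j]. \]
It follows that
\begin{equation}\label{K0}
[N_2]-[N_1]=(1-q)[F],\qquad [F]=[G'']+\sum_{j\ge1}(q+\dots+q^j)[E_j].
\end{equation}
Here $F$ can be taken to be an actual module, and its support contains $Y_k$. The components of $W$ outside $Y_k$ have dimension $d$. The length at the generic point of such a component is additive and invariant under $q$. This gives the first assertion.

Now localize at $x$, with maximal ideal $\m$, and put $\delta=d-\dim x$. For a graded module $Q$ killed by a power of $\m$, let $c_i(Q)$ be the coefficient of $(1-q)^{-i}$ in the Laurent expansion at $q=1$ of $\sum_n\operatorname{length}(Q_n)q^n$. If $Q$ also vanishes at the generic points of $Y_k$, then $c_\delta(Q)=e_x(Q)$.

After localization, all generic points of $Y_k$ lie over $x$. So any $Q$ supported on $W$ has a graded submodule $Q'$ which vanishes at these points and contains $\m^NQ$ for some $N$. Put
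\[ \varepsilon(Q)=e_x(Q')+c_\delta(Q/Q'). \]
Intersecting two choices of $Q'$ shows that this does not depend on the choice. Taking the induced submodules in an exact sequence shows that $\varepsilon$ is additive. Applying it to \eqref{K0} gives $e_x(N_2)-e_x(N_1)=c_{\delta+1}(F/F')$. This is positive, since the support of $F/F'$ is a cone of dimension $\delta+1$ over $\kappa(x)$.
\end{proof}

\begin{lemma}\label{stepB}
Let $Z\subset T^*X$ be integral of dimension $d$ and not conic, with generic point over $x$. Then $\dim x\ge1$ and $e_x([Z^\infty])>e_x([Z^0])$.
\end{lemma}
\begin{proof}
If $x$ were closed, $Z$ would be a whole fibre. The two numbers are the degree of $Z_x\subset\mathbb A^d_{\kappa(x)}$ and its multiplicity at the origin. If $\delta=\dim Z_x$ is zero, the multiplicity vanishes. Otherwise blow up the origin in the projective closure of $Z_x$, and let $H$ and $E$ be the hyperplane class and the exceptional divisor. The difference of the two numbers is $(H-E)^\delta$. It is positive because $H-E$ defines the projection from the origin, which is generically finite since $Z_x$ is not a cone.
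\end{proof}

Call the level $k$ \emph{regular} if $Y_k=\emptyset$ and $Z(\M_{k+1})$ is conic.

\begin{theorem}\label{mono}
If $k$ is regular, then $\CC(\M_k)=\CC(\M_{k+1})$. Otherwise $(e_d,\dots,e_1)$ increases strictly, in the lexicographic order, from $\M_k$ to $\M_{k+1}$.
\end{theorem}
\begin{proof}
If $Y_k=\emptyset$, then $\CC(\M_k)=\CC^0(\M_{k+1})$. If not, put $j=\dim\pi(Y_k)\ge1$. By Proposition \ref{stepA}, passing from the first cycle to the second preserves $e_i$ for $i>j$ and strictly increases $e_j$.

Passing from $\CC^0(\M_{k+1})$ to $\CC(\M_{k+1})$ replaces each $[Z^0]$ by $[Z^\infty]$. Here $Z$ runs over all components of $Z(\M_{k+1})$, which have dimension $d$ by Lemma \ref{slice} and Proposition \ref{pure}. A conic $Z$ contributes no change. By Lemma \ref{stepB}, any other $Z$ adds a lexicographically positive vector to $(e_d,\dots,e_1)$.
\end{proof}

\subsection{Characteristic cycles}

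\begin{proof}[Proof of Theorem \ref{B}]
Monotonicity follows from Theorem \ref{mono}. Assume (1). For large $k$, both $Z(\M_k)$ and $Y_k$ lie in $\Car(\M)$. So $\M$ is weakly holonomic and $Y_k=\emptyset$. The components of $Z(\M_k)$ have dimension $d$, so they are components of $\Car(\M)$ and are conic. All large levels are therefore regular, which gives (2). Clearly (2) implies (3).

Assume (3). The non-decreasing sequence $(e_d,\dots,e_1)(\M_k)$ takes some value infinitely often, so it is stationary. Thus all large levels are regular. For large $k$ we get $T_k=Z(\M_k)\times\mathbb A^1$, and $Z(\M_k)$ is the support of the constant cycle $\CC(\M_k)$. So $\Car(\M)$ is this support, which proves (1).

The cycle $\CC(\M)$ is additive, and it is non-zero if $\M\neq0$. The length of $\M$ as a coadmissible module is thus at most the sum of the multiplicities. On a chart, the dual $\M^\vee$ has levels $\Ext^d(M_k,D_k)$, transposed. Transposition acts on $S$ by $\xi\mapsto-\xi$, so Lemma \ref{ext} gives $\CC(\M_k^\vee)=\CC(\M_k)$. Finally, a conic component of dimension $d$ which dominates a component of $X$ lies in the zero section. The assertion about connections therefore follows from the first part of the next corollary.
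\end{proof}

\begin{cor}\label{conn}
The module $\M$ is an integrable connection, that is, coherent over $\O_{\X,\Q}$, if and only if $\Car(\M)$ lies in the zero section. For $d=1$, $\Car(\M)$ is the variety of \cite{H2}.
\end{cor}
\begin{proof}
If $\M$ is coherent over $\O_{\X,\Q}$, then on a chart each generator is killed, for each $i$, by a monic polynomial in $\partial_i$. Example \ref{exP} applies.

Conversely, suppose that $\Car(\M)$ lies in the zero section. For large $k$, a lattice of $M_k$ is finite over $A$ by Nakayama's lemma. Having a connection, $M_k$ is projective over $A_K$. Its rank is the multiplicity in $\CC(M_k)$, which is eventually constant. The map $M_{k+1}\to M_k$ has dense image, so it is onto, and hence bijective.

Let $\X$ be a connected curve. If $\M$ is generically a connection, then $\dim\Car(\M)\le1$ and $\Car(\M)=\Supp\CC(\M_k)$ for large $k$. Otherwise $\Car(\M)=T^*X$. Hallopeau's variety has the same description \cite[\S\S5.3 and 6]{H2}.
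\end{proof}

The next result supplies examples in every dimension. It is a form of the stabilization results of \cite{ABW} and \cite[\S2]{Re}.

\begin{prop}\label{alg}
Let $P$ be a finitely generated $D$-module with a good filtration. Then $M=D_\infty\otimes_DP$ is weakly holonomic if and only if $\dim\Supp\gr P\le d$, and it is then sub-holonomic. If moreover $d=1$ and $\CC(M)=m_0[U]+\sum m_x[T_x^*U]$, then $m_0=\operatorname{rank}_{A_K}P$ and $\sum[\kappa(x):\kappa]m_x=\dim_K\gr_nP$ for large $n$.
\end{prop}
\begin{proof}
Choose a finitely generated graded $A[\xi]$-submodule $P^\circ$ spanning $\gr P$, and a graded free resolution $F_2\to F_1\to F_0\to P^\circ$. Lift it to a filtered free resolution of $P$, and multiply each basis vector of degree $n$ by $\varpi^{kn}$. For large $k$ we obtain a complex of free $R_k$-modules whose reduction is $F_\bullet/\varpi$. This reduction is exact at $F_1$. So the cokernel of the complex is $\varpi$-torsion free, and is a lattice of $M_k$ with reduction $P^\circ/\varpi$.

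Each component of $\Supp P^\circ$ is conic and flat over $\V$. It therefore meets the special fibre, and does so in the same codimension. Thus $\dim Z(M_k)=\dim\Supp\gr P$, and Theorem \ref{B} applies. For $d=1$, each $P^\circ_n$ has the same rank as its reduction, and for large $n$ it is finite free over $\V$. This gives the formulas.
\end{proof}

\section{Differential modules on a punctured disc}\label{s5}

A sub-holonomic module on a curve will give rise to a differential module with a possibly essential singularity at infinity. This section gives a criterion for the singularity to be meromorphic.

Over a complete field, let $\Rr$ be the ring of germs of analytic functions on the domains $\rho_0<|\tau|<\infty$. Let $\Kk\subset\Rr$ be the field of germs meromorphic at infinity. By the theory of Newton polygons, $\Rr^\times=\Kk^\times$. Put $\theta=\tau\,d/d\tau$. A differential module $N$, finite free over $\Rr$, is \emph{meromorphic} if it comes from one over $\Kk$. Our fields will be spherically complete, so vector bundles on these domains are free \cite{La}. Fix an algebraically closed, spherically complete extension $\Omega$ of $K$ with value group $\mathbb R_{>0}$.

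\subsection{Reduction to the Robba condition}

At the Gauss point of radius $\rho$, let $\sigma_i(\rho)$ be the spectral radii of $d/d\tau$ on the Jordan--H\"older factors of $N$. The \emph{intrinsic radii} are the numbers $\omega/(\rho\sigma_i(\rho))\le1$, and $\IR(N,\rho)$ is the smallest. It is invariant under duality, and $\IR(N\otimes N')\ge\min(\IR(N),\IR(N'))$. We say that $N$ is \emph{Robba} if $\IR(N,\rho)=1$ for large $\rho$. We say that $N$ has \emph{finite irregularity} if $\IR(N,\rho)^{-1}$ has polynomial growth. We use the following facts from \cite{Ke}.

\begin{enumerate}
\item[(a)] The partial sums of the logarithms of the $\sigma_i$, taken in decreasing order, are convex and piecewise affine in $\log\rho$, with slopes in a discrete subgroup of $\Q$. On an open annulus where they are affine, distinct radii split the module (Theorems 11.3.2 and 12.4.2). Hence an indecomposable $N$ of finite irregularity is \emph{pure}: for large $\rho$, all its intrinsic radii equal $C\rho^{-a}$, with $a\in\Q_{\ge0}$.
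\item[(b)] Let $(d/d\tau)^n+\sum a_i(d/d\tau)^{n-i}$ be the equation of a cyclic vector. At the generic point of a disc of radius $s$, the spectral radii exceeding $1/s$ are the absolute values exceeding $1/s$ of the roots of $T^n+\sum a_iT^{n-i}$ (\S6.5).
\item[(c)] Direct image by $\tau\mapsto\tau^p$ preserves constancy of the intrinsic radii, and changes the largest one from $s$ to $\max(s^p,s/p)$ (Theorem 10.5.1).
\item[(d)] The module $\theta e=ce$ has constant intrinsic radius. This radius is a continuous decreasing function of $\operatorname{dist}(c,\Z_p)$, equal to $1$ exactly on $\Z_p$ (Example 9.5.2).
\end{enumerate}

By (b), a module of rank one and finite irregularity has the form $\theta e=fe$ with $f\in\Kk$. A change of basis makes $f$ a polynomial. Also by (b), a substitution $\tau=u^\ell$ preserves finite irregularity, and multiplies the exponent $a>0$ of a pure module by $\ell$. For a fixed integer $a\ge0$, let $\Lc_c$ be the module $\theta e=c\tau^ae$. The next two proofs follow Turrittin's method, in the spirit of \cite[\S3]{Ke15}.

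\begin{lemma}\label{improve}
Let $N$ be pure over $\Omega$, of radius $C\rho^{-a}$ with $a$ an integer and $(a,C)\ne(0,1)$. For some $c$, the module $N\otimes\Lc_c$ has an intrinsic radius greater than $C\rho^{-a}$ for all large $\rho$.
\end{lemma}
\begin{proof}
Suppose first that $a>0$ or $C<\omega$. Choose $\gamma\in\Omega$ with $|\gamma|=\omega/C$. The spectral radius $\sigma(\rho)=|\gamma|\rho^{a-1}$ then exceeds $1/\rho$ for large $\rho$. Take a cyclic vector over $\operatorname{Frac}\Rr$ and put $b_i=a_i/(\gamma\tau^{a-1})^i$. By (b), $|b_i|_\rho\le1$ for all large $\rho$.

Consider a disc of radius $s<\rho$ inside the circle $|\tau|=\rho$. Applying the maximum principle to the matrices of the powers of $d/d\tau$, we see that the spectral radius there is at most $\max(1/s,\sigma(\rho))$. So $|b_i|\le1$ there as well, when $s$ is close to $\rho$. The reduction of $b_i$ at the Gauss point of radius $\rho$ thus has no pole on the projective line, and is a constant $\bar b_i$. By continuity of the Gauss norms, $\bar b_i$ does not depend on $\rho$.

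Choose $c$ such that $-c/\gamma$ reduces to a root of $T^n+\sum\bar b_iT^{n-i}$. Twisting by $\Lc_c$ translates this reduced polynomial, since the derivative terms are smaller by a factor $1/(\rho\sigma(\rho))$. Its constant term becomes zero, and (b) concludes.

Now let $a=0$ and $\omega\le C<1$. By (c), the direct image $\varphi_*N$ under a suitable map $\tau\mapsto\tau^{p^m}$ has constant radii, all less than $\omega$. Apply the first case to its summand of largest radius. Since $\varphi_*N\otimes\Lc_c=\varphi_*(N\otimes\Lc_{p^mc})$, we conclude by (c).
\end{proof}

\begin{prop}\label{turr}
Let $N$ have finite irregularity over $\Omega$. After a substitution $\tau=u^\ell$, we have $N\simeq\bigoplus L_i\otimes N_i$ with each $L_i$ meromorphic of rank one and each $N_i$ Robba.
\end{prop}
\begin{proof}
Choose $\ell$ maximizing the number of indecomposable summands. We may then assume that $N$ stays indecomposable under all further substitutions. After a twist and a substitution, $\det N$ is trivial and $N$ is pure with $a$ an integer. Put $C(c)=\lim_\rho\rho^a\IR(N\otimes\Lc_c,\rho)\in(0,\infty]$.

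For $0<\gamma<\sup C$, the set $\{c:C(c)\ge\gamma\}$ is a coset of the group of those $c$ with $\lim\rho^a\IR(\Lc_c,\rho)\ge\gamma$. This group is a closed disc if $a>0$. If $a=0$ it is a finite union of closed discs, by (d). By K\"onig's lemma and spherical completeness, $C$ attains its supremum at some $c_0$.

If $C(c_0)=\infty$, then $a>0$. Looking at $\det(N\otimes\Lc_{c_0})=\Lc_{nc_0}$, where $n$ is the rank, gives $c_0=0$. This is absurd, since $C(0)$ is finite. So $C(c_0)<\infty$. All twists of $N$ are pure, so Lemma \ref{improve} contradicts the choice of $c_0$ unless $N\otimes\Lc_{c_0}$ is Robba.
\end{proof}

\subsection{Exponents}

Let $N$ be Robba of rank $n$ over $\Omega$, with a chosen basis. By the bounds of Dwork and Robba \cite{DR}, the matrix of $\binom\theta i$ has norm $O(i^{n-1})$ at each large $\rho$. The group $\mu_{p^\infty}$ therefore acts on $N$ by $\zeta^*=\sum_i(\zeta-1)^i\binom\theta i$. This action is semilinear for $\tau\mapsto\zeta\tau$ and commutes with $\theta$. Its matrix has norm $O(p^{(n-1)m})$ for $\zeta\in\mu_{p^m}$. The following definition is Dwork's \cite{Dw}, imposed on the whole punctured disc at once.

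\begin{definition}
A tuple $\lambda\in\Z_p^n$ is an exponent of $N$ if there are matrices $H_m$, all analytic on one domain $|\tau|>\rho_0$, with the following properties. The $i$-th column $v$ of $H_m$ satisfies $\zeta^*v=\zeta^{\lambda_i}v$ for $\zeta\in\mu_{p^m}$. For each $\rho$, we have $|H_m|_\rho=O(p^{nm})$ and $\inf_m|\det H_m|_\rho>0$.

A system of exponents of a module of finite irregularity over $K$ consists of a decomposition over $\Omega$ as in Proposition \ref{turr}, together with an exponent of each $N_i$.
\end{definition}

Exponents exist. Let $H_m(\lambda)$ have columns $p^{-m}\sum_{\zeta\in\mu_{p^m}}\zeta^{-\lambda_i}\zeta^*e_i$, where $(e_i)$ is the basis. Then $\det H_m(\lambda)=\sum_b\det H_{m+1}(\lambda+p^mb)$, with $b\in\{0,\dots,p-1\}^n$. So the digits of $\lambda$ can be chosen successively such that the constant term of $\det H_m(\lambda)$ has absolute value at least $1$.

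The Fuchs theorem of Christol and Mebkhout \cite{CM} requires the differences of the exponents to be non-Liouville. We adapt Dwork's proof to show that positive type suffices on an unbounded annulus.

\begin{prop}\label{fuchs}
If $N$ has an exponent all of whose differences $\lambda_i-\lambda_j$ have positive type, then $\theta$ has a constant matrix in some basis of $N$.
\end{prop}
\begin{proof}
After multiplying columns by powers of $\tau$, we may assume that the integral differences are zero. There is then $c>0$ such that, for large $m$, every non-zero integer congruent modulo $p^m$ to a difference has real absolute value at least $cm$. By (d), we may choose the basis so that $\theta$ acts on its top exterior power by a constant in $\Z_p$. Then $\det H_m$ involves only exponents in a single class modulo $p^m$.

Fix $I=[\rho_1,\rho_2]$ with $\rho_1>\rho_0$. The function $\log|\det H_m|_\rho$ is convex in $\log\rho$ and is $O(m)$ near $I$, so its slopes on $I$ are $O(m)$. A break in slope would be at least $p^m$. So for large $m$ the matrix $H_m$ is invertible on $I$, and $|H_m^{\pm1}|_I\le b^m$ with $b=p^{n^2+1}$.

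The $(i,j)$ entry of $C_m=H_m^{-1}H_{m+1}$ involves only exponents congruent to $\lambda_j-\lambda_i$ modulo $p^m$. Its constant term $C_m^0$ therefore commutes with $\operatorname{diag}(\lambda)$ for large $m$. Put $\eta=b^{9/c}$, which does not depend on $I$, and $I'=[\eta\rho_1,\rho_2/\eta]$. Since $|C_m^{\pm1}|_I\le b^{3m}$, we have $|C_m-C_m^0|_{I'}\le b^{-6m}$. So $C_m^0$ is invertible and
\[ \big|H_mC_m(C_m^0)^{-1}H_m^{-1}-1\big|_{I'}\le b^{-m}. \]
The matrix on the left, before subtracting $1$, is $H'_{m+1}(H'_m)^{-1}$, where
$H'_m=H_m(C^0_{m-1})^{-1}\cdots(C^0_{m_0})^{-1}$ and $m_0$ is large. Hence $H'_m$ converges on $I'$ to an invertible matrix. Its columns satisfy $\zeta^*v_i=\zeta^{\lambda_i}v_i$ for all $\zeta\in\mu_{p^\infty}$. In this basis, the $(i,j)$ entry of the matrix of $\theta$ involves only exponents equal to $\lambda_j-\lambda_i$. So the matrix is constant.

Now let $\rho_2\to\infty$. Two bases in which $\theta$ has a constant matrix differ by a matrix of Laurent polynomials, with inverse of the same kind. The basis found on one $I'$ thus extends to $|\tau|\ge\eta\rho_1$.
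\end{proof}

\begin{theorem}\label{mero}
Let $N$ have finite irregularity over $K$. If it has a system of exponents in which all differences within each tuple have positive type, then $N$ is meromorphic over $K$.
\end{theorem}
\begin{proof}
Call \emph{block} a module with a basis in which $\theta$ has matrix $\phi+\mathsf J$, where $\phi$ is a scalar polynomial and $\mathsf J$ is a nilpotent Jordan block. By Propositions \ref{turr} and \ref{fuchs}, after a substitution $\tau=u^\ell$, the module $N$ is a sum of blocks over $\Omega$.

A non-zero morphism between two blocks yields a non-zero solution of $\theta y=(\phi-\phi')y$. Such a solution has no zeros, so it lies in $\Kk^\times$. This forces $\phi-\phi'$ to be constant, and the morphism to be a power of $u$ times a constant matrix. So blocks are indecomposable, and all morphisms between sums of blocks are meromorphic.

Horizontal sections commute with extension of scalars to $\Omega$ from a finite extension $K'$ of $K$. Indeed they form a finite-dimensional space, and the bounded linear forms $\Omega\to K'$ preserve horizontality and separate points. Choose $K'/K$ Galois, containing $\mu_\ell$, and splitting the endomorphism algebra of the pulled-back module. By Krull--Schmidt, this module is over $K'$ a sum of modules which become blocks over $\Omega$. Taking determinants shows that each $\phi$ has coefficients in $K'$. The isomorphisms with blocks then descend to $K'$, since invertibility is a Zariski open condition on the space of morphisms.

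Let $\Kk'$ be the field of meromorphic germs in $u$ over $K'$. By the second paragraph, the $\Kk'$-span of the bases of the blocks is stable under $\operatorname{Gal}(\Kk'/\Kk)$. Its invariants form a meromorphic structure on $N$.
\end{proof}

\section{Algebraicity on a curve}\label{s6}

From now on $d=1$ and $\M$ is sub-holonomic. Its \emph{singular points} are the closed points $x$ such that $T_x^*X$ has multiplicity $m_x>0$ in $\CC(\M)$. We show that algebraicity can be read off from the microlocalizations at these points, and then construct the counterexamples.

\subsection{A microlocal criterion}

Choose a chart $U$ containing the singular point $x$ and no other. As $\kappa$ is perfect, we may choose the coordinate $t$ so that its value generates $\kappa(x)$. Then $\V[t]$ is dense in $A$ for the topology of the maximal ideal $\m_x\subset A$.

For $k\ge r$, let $F_{k,r}$ be the ring of series $\sum_{i\in\Z}a_i\partial^i$, with $a_i\in A_K$, which converge for $|\varpi|^{-r}\le|\partial|\le|\varpi|^{-k}$. Let $B_{k,r}$ be the subring of series with coefficients in $K$. We regard it as the ring of an annulus with coordinate $\tau=\partial$. We recall the following from \cite[\S\S3.3 and 6.2]{H2}. The ring $F_{k,r}$ is noetherian and flat over $D_k$. For large $r$, the modules $N_{k,r}=F_{k,r}\otimes_{D_k}M_k$ are finite free over $B_{k,r}$ and compatible with restriction of annuli.

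These modules define a finite free $\Rr$-module $N_x$, which is exact in $\M$. It is a differential module, with $d/d\tau$ acting as $-t$. Since $t$ is power-bounded, the spectral radius of $d/d\tau$ is at most $1$. So $N_x$ has finite irregularity. A \emph{system of microlocal exponents} of $\M$ at $x$ is a system of exponents of $N_x$, for some choice of $t$.

We need one more property. Let $F^\circ$ be the unit ball of $F_{k,r}$. Let $\Lambda\subset N_{k,r}$ be the $F^\circ$-module generated by a lattice of $M_k$. On $U'=U\smallsetminus\{x\}$, the connection $\M$ is generated by finitely many sections killed by monic operators of finite order. These operators are invertible in $F_{k,r}(U')$ for large $r$. So $F^\circ(U')\otimes\Lambda$ is $\varpi$-torsion. It is also torsion free, because $F^\circ\to F^\circ(U')$ is flat, being flat modulo $\varpi$. Hence it is zero, and
\begin{equation}\label{nil}
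\m_x^N\Lambda\subset\varpi\Lambda\quad\text{for some }N .
\end{equation}
It follows that $N_x$ does not change when $U$ shrinks, and that every closed $t$-stable subspace of $N_{k,r}$ is an $A$-submodule. For $k=r$ and a lattice $L$ of $M_r$, we have $\Lambda/\varpi=(L/\varpi L)[\xi^{-1}]$. So the rank of $N_x$ is $\mu=[\kappa(x):\kappa]m_x$.

\begin{theorem}\label{gaga}
The following are equivalent: $\M$ is algebraic; $\M$ is locally algebraic; $N_x$ is meromorphic at each singular point $x$.
\end{theorem}
\begin{proof}
Let $F^-\subset F_{r,r}$ and $B^-\subset B_{r,r}$ be the subrings of series without positive powers of $\partial$. Let $\iota:M_r\to N_{r,r}$ be the natural map.

Suppose first that $\M(U)=D_\infty\otimes_DP$. Choose a good filtration of $P$ and a large $n$. By Proposition \ref{alg}, $P$ is a torsion module and $\dim_K\gr_nP=\mu$. Let $N^-$ be the $F^-$-module generated by the image of $P_n$ in $\varprojlim_kN_{k,r}$.

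Each generator of $P_n$ is killed by an operator $\sum_{i\le m}a_i\partial^i$ with $|a_m|=1$. After left multiplication by $\partial^{-m}$, this operator is congruent to $a_m$ modulo $\varpi$ in the unit ball of $F^-$, provided $r$ is large. As $\bar A/(\bar a_m)$ is finite over $\kappa$, the module $N^-$ is finite over the principal ideal domain $B^-$. It is torsion free, hence free. Since $F^-=A_K+\partial^{-1}F^-$ and $\partial P_{n-1}\subset P_n$, the space $N^-/\tau^{-1}N^-$ is a quotient of $\gr_nP$. So $N^-$ has rank at most $\mu$. It generates each $N_{k,r}$ over $B_{k,r}$, because $B_{k,r}A$ is dense in $F_{k,r}$. A basis of $N^-$ is therefore a basis of $N_x$, and the matrix of $t$ in it has entries in $B^-$. Thus $N_x$ is meromorphic.

Conversely, suppose that $N_x$ is meromorphic. By (b), a cyclic vector over $\Kk$ gives a basis in which the matrix of $t$ is bounded, hence holomorphic at infinity. For large $r$, let $N^-$ be the $B^-$-span of this basis. Each $\tau^nN^-$ is closed in $N_{r,r}$ and stable under $t$, so it is an $F^-$-module.

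Tensor the exact sequence $0\to D_k\to D_r\oplus F_{k,r}\to F_{r,r}\to0$ with $M_k$. By flatness, we get $M_k=\iota^{-1}(N_{k,r})$. Hence
\[ P_n=\iota^{-1}(\tau^nN^-),\qquad P=\bigcup_nP_n \]
define a filtered $D$-submodule of $\M(U)$. We show in three steps that $D_\infty\otimes_DP\simeq\M(U)$.
\begin{enumerate}
\item \emph{We have $N_{r,r}=\iota(M_r)+\tau^nN^-$ for large $n$.} Let $g_j$ generate $M_r$. By the open mapping theorem, there is $C$ such that every $v\in N_{r,r}$ can be written $\sum(Q_j^++Q_j^-)\iota(g_j)$, with $Q_j^+\in D_r$ and $Q_j^-\in F^-$ of norm at most $C|v|$. For large $n$, choose $y_j\in\tau^nN^-$ so close to $\iota(g_j)$ that $v-\iota(\sum Q_j^+g_j)-\sum Q_j^-y_j$ always has norm at most $|v|/2$. Iterating proves the claim.

It follows that $M_k/P_n\simeq N_{k,r}/\tau^nN^-$, so $P$ is dense in every $M_k$. Also $P_{n+1}/P_n\simeq\tau^{n+1}N^-/\tau^nN^-$. This space has dimension $\mu$, and $\partial$ maps it onto the next one.

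\item \emph{Each $P_n$ is finite over $A_K$, of rank at most the multiplicity $m_0$ of the zero section in $\CC(\M)$.} Let $L$ be a lattice of $M_r$ and $Q=L/\varpi L$. Then $(P_n\cap L)/\varpi$ is an $\bar A$-submodule of $Q$. Its image in $Q[\xi^{-1}]$ lies in the reduction of $\tau^nN^-\cap\Lambda$, which is finite over $\kappa[\xi^{-1}]$. This image also lies in that of $Q$, which is finite over $\kappa[\xi]$ by \eqref{nil}. Such an intersection is finite-dimensional over $\kappa$. Moreover, the kernel of $Q\to Q[\xi^{-1}]$ is finite over $\bar A$. So $(P_n\cap L)/\varpi$ is finite over $\bar A$, of rank at most $m_0$. Nakayama's lemma concludes.

\item By the first two steps, $P$ is finitely generated over $D$ and its filtration is good. The map $D_\infty\otimes_DP\to\M(U)$ is onto, by density. By Proposition \ref{alg}, the source is sub-holonomic, with horizontal multiplicity at most $m_0$ and with vertical multiplicities of total degree $\mu$. The kernel therefore has cycle zero, and vanishes.
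\end{enumerate}

It remains to glue. By \eqref{nil}, the sheaf $\mathcal P_x$ defined by $P$ is coherent over $\O_{\X,\Q}$ on $U\smallsetminus\{x\}$. A connection is unchanged by extension of scalars to $\Di$. Indeed, by Proposition \ref{alg} and Corollary \ref{conn}, its extension is a connection of the same rank in which it is dense. So $\mathcal P_x$ coincides with $\M$ on $U\smallsetminus\{x\}$. The sheaves $\mathcal P_x$ thus glue with the restriction of $\M$ to the non-singular locus. The result is a coherent module over the operators of finite order whose extension is $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The first assertion follows from Theorems \ref{mero} and \ref{gaga}. Suppose that $m_x=1$. By \eqref{nil}, the completion of $A$ at $x$ acts on $N_x$. Hence so does the unramified extension $K'$ of $K$ with residue field $\kappa(x)$, and this action commutes with $t$ and $\partial$. Over $K'$, the module $N_x$ has rank one and finite irregularity, so it is meromorphic.
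\end{proof}

\subsection{Sub-holonomic modules which are not algebraic}

Let $\X=\Spf\V\langle t\rangle$. We take a limit of conjugates of a diagonal system, an idea borrowed from Anosov and Katok \cite{AK}.

Let $\Delta=\operatorname{diag}(\alpha,\beta)$ with $\alpha,\beta\in\Z_p$, and suppose that $\lambda=\beta-\alpha$ has type zero. In the \emph{triangular case}, put $\epsilon_j=1$ for all $j$. In the \emph{alternating case}, assume that $-\lambda$ also has type zero and put $\epsilon_j=(-1)^j$. Such $\lambda$ exist: take $\lambda=\lim(-1)^jw_j$, with $w_1=2$ and $w_{j+1}=p^{w_j^2}-w_j$. Let $E_j$ be the elementary matrix $E_{12}$ if $\epsilon_j=1$, and $E_{21}$ if $\epsilon_j=-1$.

Choose positive integers $n_j$ inductively. Writing $\delta_j=\epsilon_j\lambda-n_j$, $q_j=|\delta_j|^{-1}$ and $\nu_j=n_1+\dots+n_j$, we require that $\delta_j\neq0$ and
\[ n_j\ge j(\nu_{j-1}+q_{j-1}),\qquad q_j\ge j^{n_j}. \]
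Choose positive integers $s_j$ such that, for each $s\geq1$, we have $s_{j-1}=s_j=s$ for infinitely many $j$. Put
\[ f_j=(\varpi^{s_j}\tau)^{n_j},\quad u_j=1+f_jE_j,\quad g_j=u_1\cdots u_j,\quad \Theta_j=g_j\Delta g_j^{-1}-\theta(g_j)g_j^{-1}. \]
Then $\Theta_j-\Theta_{j-1}=\delta_jf_j\,g_{j-1}E_jg_{j-1}^{-1}$, and $|g_j^{\pm1}|_\rho\le\rho^{\nu_j}$ for $\rho\ge1$. So $\Theta_j$ converges to a matrix $\Theta$ of entire functions. The matrix $\Xi_j=g_j^{-1}(\Theta-\Theta_j)g_j$ satisfies
\begin{equation}\label{small}
|\Xi_j|_\rho\le\max_{i>j}(\rho^5/i)^{n_i}\le p^{-2q_j}\qquad\text{for }\rho\ge1\text{ and }j\ge p^2\rho^5 .
\end{equation}

Let $\M$ be the $\Di$-module with generators $e=(e_1,e_2)$ and relations $-\partial t\cdot e_i=\sum_l\Theta_{li}(\partial)e_l$. We abbreviate these as $\theta e=e\Theta$. For the generators $eg_j$, the matrix $\Theta$ is replaced by $\Delta+\Xi_j$. Given $k$, take $j$ large and multiply these relations by $\varpi^k$. They reduce to $t\xi$ times the identity, so $\CC(\M_k)=2[X]+2[T_0^*X]$. By Theorem \ref{B}, $\M$ is sub-holonomic.

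Multiplying the same relations by $\partial^{-1}$ shows that $t$ kills $eg_j$ modulo $\varpi$ in the $F^\circ$-module they generate. So $e$ generates $N_{k,r}$ over $B_{k,r}$. Hence $N=N_0$, which has rank two, is the differential module with basis $e$ and matrix $\Theta$.

\begin{prop}\label{nonmero}
The module $N$ is Robba and is not meromorphic.
\end{prop}
\begin{proof}
Put $\Phi_j(y)=\binom y{q_j}$. For a fixed large $\rho$, consider the Banach space of sections of $N$ on the circle $|\tau|=\rho$. In the basis $eg_j$ we have $\theta=\theta_0+\Xi_j$, where $\theta_0=\tau\,d/d\tau+\Delta$. The operator $\theta_0$ is diagonal on monomials, with eigenvalues in $\Z_p$. So $\|\Phi_j(\theta_0)\|\le1$. By \eqref{small}, for large $j$,
\[ \|\Phi_j(\theta)-\Phi_j(\theta_0)\|\le|\Xi_j|_\rho/|q_j!|\le p^{-q_j}. \]
Since $(d/d\tau)^{q_j}=\tau^{-q_j}q_j!\,\Phi_j(\theta)$, the spectral radius of $d/d\tau$ is at most $|q_j!|^{1/q_j}/\rho$. This tends to $\omega/\rho$, so $N$ is Robba.

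In the basis $eg_{j-1}$, the operator $\Phi_j(\theta)$ differs from $u_j\Phi_j(\theta_0)u_j^{-1}$ by at most $p^{-q_j}\rho^{2n_j}$, which is less than $1$ for large $j$. The diagonal part of $u_j\Phi_j(\theta_0)u_j^{-1}$ has norm $1$. Its off-diagonal part multiplies monomials by $f_j$ times numbers of the form $\Phi_j(y+\delta_j)-\Phi_j(y)$, with $y\in\Z_p$. These numbers are units by Lucas' theorem, because $|\delta_j|=1/q_j$. So $\Phi_j(\theta)$ has norm $\max(1,|f_j|_\rho)$ in this basis. Its norm $\|\Phi_j(\theta)\|_\rho$ in the basis $e$ is the same up to a factor $\rho^{\pm2\nu_{j-1}}$.

Take $\rho=|\varpi|^{-s}$ with $s$ large, and $\rho'>\rho$. Along the indices $j$ with $s_j=s$, we obtain
\begin{equation}\label{ratio}
\|\Phi_j(\theta)\|_{\rho'}\big/\|\Phi_j(\theta)\|_\rho\ge(\rho'/\rho)^{n_j}(\rho\rho')^{-2\nu_{j-1}}\longrightarrow\infty .
\end{equation}
Suppose that $N$ is meromorphic. Being Robba, it has by (b) a basis in which the matrix of $\theta$ is holomorphic at infinity. In that basis no polynomial in $\theta$ raises the exponent of $\tau$, so its operator norm is non-increasing in $\rho$. Changing basis alters the norms at $\rho$ and $\rho'$ by factors bounded independently of the operator. This contradicts \eqref{ratio}.
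\end{proof}

\begin{prop}\label{irr}
In the alternating case, $N$ is irreducible.
\end{prop}
\begin{proof}
A submodule of rank one would be Robba, so it would contain a vector $v\ne0$ with $\theta v=cv$ for some $c\in K$. Fix a closed interval $I$ in the interior of the domain of $v$, containing some $\rho_*=|\varpi|^{-s}$ in its interior. Write $v=eg_jy^{(j)}$, so that $y^{(j-1)}=u_jy^{(j)}$.

The function $\log|y^{(j)}|_\rho$ is convex in $\log\rho$ and is $O(n_j)$ near $I$. So any monomial $\tau^a$ which attains the norm of $y^{(j)}$ at a radius in $I$ has $a=O(n_j)$. Suppose it occurs in the $i$-th coordinate. From $(\theta_0-c)y^{(j)}=-\Xi_jy^{(j)}$ and \eqref{small} we get $|a+\Delta_{ii}-c|\le p^{-2q_j}$. If this happened for both coordinates, then $\epsilon_j\lambda$ would be within $p^{-2q_j}$ of an integer of size $O(n_j)$. For large $j$, however, the nearest such integer is $n_j$, at distance $1/q_j$. Hence for large $j$ one coordinate $i(j)$ of $y^{(j)}$ is strictly larger than the other throughout $I$.

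Let $j$ be large with $s_j=s$. For $\rho<\rho_*$ we have $|f_j|_\rho<1$, so $i(j-1)=i(j)$. For $\rho>\rho_*$ we have $|f_j|_\rho>1$. If $E_j=E_{12}$ and $i(j)=2$, this would give $i(j-1)=1$. So $i(j)=1$ when $E_j=E_{12}$, and likewise $i(j)=2$ when $E_j=E_{21}$. Taking $s_{j-1}=s_j=s$ now gives both $i(j-1)=i(j)$ and $i(j-1)\ne i(j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2) and (3)]
By Theorem \ref{gaga} and Proposition \ref{nonmero}, $\M$ is not locally algebraic. In the triangular case, $\Theta$ is triangular with diagonal $(\alpha,\beta)$. The matrices $H_m(\alpha,\beta)$ are then triangular with diagonal $(1,1)$, so $(\alpha,\beta)$ is an exponent of $N$. This proves (2).

In the alternating case, $\M$ has finite length and $N$ is irreducible. By exactness, one composition factor of $\M$ has microlocalization $N$ at the origin. This simple module is sub-holonomic, and it is not locally algebraic by Theorem \ref{gaga}.
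\end{proof}

\end{document}
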